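\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fw}{\mathfrak w}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{A short proof of the Takagi--Yoshida containments for symbolic powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Takagi and Yoshida proved that $I^{(hn+kn+1)}\subseteq \m(I^{(k+1)})^n$ in a regular local ring, and that $I^{(hn+kn-1)}\subseteq (I^{(k+1)})^n$ when $R/I$ is F-pure. We deduce both containments from the pigeonhole principle and the flatness of Frobenius, together with Fedder's criterion for the second. One reduction modulo $p$ then gives both in characteristic zero. We use no test ideals, multiplier ideals or big Cohen--Macaulay algebras, and we assume no earlier containment theorem.
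\end{abstract}

\maketitle

\section{Introduction}

All rings are Noetherian. The symbolic powers of an ideal $I\subsetneq R$ are
\begin{equation}\label{def}
I^{(j)}=\bigcap_{P\in\Sigma}\,(I^jR_P\cap R),\qquad \Sigma=\Ass(R/I).
\end{equation}
By prime avoidance this is $I^jR_W\cap R$, where $W=R\setminus\bigcup_{P\in\Sigma}P$. We prove the main theorem of \cite{TY} in the following form.

\begin{thm}
Let $R$ be a regular ring that has characteristic $p>0$ or is essentially of finite type over a field of characteristic zero. Let $I\subsetneq R$ be an ideal of positive height, and let $h$ be the largest analytic spread of $IR_P$ for $P\in\Ass(R/I)$. Let $n\ge1$ and $k\ge0$.
\begin{enumerate}
\item[(A)] If $(R,\m)$ is local, then $I^{(hn+kn+1)}\subseteq\m\,(I^{(k+1)})^n$.
\item[(B)] If $h\ge2$ and $R/I$ is F-pure (in characteristic zero, of dense F-pure type), then $I^{(hn+kn-1)}\subseteq(I^{(k+1)})^n$.
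\end{enumerate}
\end{thm}

The condition $h\ge2$ is necessary: for $h=n=1$ and $k=0$, part (B) would say that $R\subseteq I$. It is omitted in the introduction of \cite{TY}, but the proofs there (Theorems 3.3 and 4.3) make the stronger assumption that $I$ has height at least two. We allow components of height one. We also drop the assumption in \cite{TY} that $R$ is excellent.

\subsection*{Previous results}
The containment $I^{(hn+kn)}\subseteq(I^{(k+1)})^n$ is due to Ein, Lazarsfeld and Smith \cite{ELS} and to Hochster and Huneke \cite{HH02}. Hochster and Huneke \cite{HH07} found the first refinements of types (A) and (B), using tight closure. Takagi and Yoshida \cite{TY} proved the statements above with generalized test ideals. Their proof needs test elements, a localization theorem, subadditivity and a Skoda theorem. For (A) in characteristic zero it uses multiplier ideals.

Johnson \cite{Joh} extended (A) to products of different symbolic powers in equal characteristic, using tight closure.\footnote{For the contents of \cite{HH07} and \cite{Joh} I rely on the accounts in \cite{TY,GH,Mur1,Mur2}.} Murayama \cite{Mur1,Mur2} proved this extension in every regular local ring, including those of mixed characteristic, which we do not treat. His short proof \cite{Mur2} passes to a complete ring, adjoins a root of an element, and normalizes. It then applies a Brian\c con--Skoda theorem for a closure operation and maps to a big Cohen--Macaulay algebra.

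For $k=0$, Grifo and Huneke \cite{GH} improved (B) to $I^{(hn-h+1)}\subseteq I^n$, by combining Fedder's criterion with the theorem of \cite{HH02}. Grifo, Ma and Schwede \cite{GMS} extended this to singular ambient rings. These statements do not include (B) for $k>0$.

\subsection*{What is new}
The contribution is the proof. Put $N=h+k$ and $K=(I^{(k+1)})^n$. In characteristic $p$, each part comes from one observation about a single element $u$.
\begin{enumerate}
\item[(A)] If $u\in I^{(Nn+1)}$, counting exponents gives $u^{q-1}\in K^{[q]}$ for a large power $q$ of $p$. So $u^q$ lies in $K^{[q]}$ with one factor $u$ to spare. For a single $q$, this already forces $u\in\m K$.
\item[(B)] If $u\in I^{(Nn-1)}$ and $f\in(I^{[p]}:I)$, then $f$ supplies the order of vanishing that $u^p$ lacks. The same count, applied to $fu^p$, gives $fu^p\in K^{[p]}$. Fedder's criterion then gives $u\in K$.
\end{enumerate}
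These two steps replace all the machinery listed above. We phrase their conclusions in terms of colon ideals, so that one reduction modulo $p$ handles both.

Several ingredients are borrowed. The count in the Lemma, and the device of applying it to a power of an element and then raising to the $n$th power, come from \cite{HH02}. For $k=0$, the relation $u^{q-1}\in K^{[q]}$ occurs in \cite[\S3]{GH} and \cite[\S3]{GMS}, where it is used for F-pure quotients. Our way of applying Fedder's criterion follows \cite{GH}. The order of vanishing of $f$ was noticed in \cite[Lemma 3.2]{TY}. The spare factor is in the spirit of special tight closure \cite{HV} and of the fractional powers of $u$ in \cite{Mur2}. Whatever we need from these sources is proved below.

\subsection*{Facts used}
Throughout, $q$ is a power of $p$, and $\fa^{[q]}$ is the ideal generated by the $q$th powers of the elements of $\fa$. Besides basic commutative algebra, including Krull's intersection theorem and generic freeness, we use three classical facts.

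\smallskip\noindent
\emph{Flatness of Frobenius} \cite{Kunz}. In a regular ring of characteristic $p$ the Frobenius map is flat. Hence, for every ideal $\fa$ and element $x$,
\begin{equation}\label{flat}
(\fa^{[q]}:x^q)=(\fa:x)^{[q]}.
\end{equation}

\smallskip\noindent
\emph{Reductions} \cite[Chapter 8]{SH}. An ideal $L\subseteq\fa$ is a reduction of $\fa$ if $\fa^{r+1}=L\fa^r$ for some $r$. In that case $\fa^{j+r}\subseteq L^j$ for all $j$. In a local ring, the analytic spread of $\fa$ is at most the number of generators of any reduction. If the residue field is infinite, some reduction attains this bound.

\smallskip\noindent
\emph{Fedder's criterion} \cite[Theorem 1.12]{Fed}, needed only for (B). If $(R,\m)$ is regular local of characteristic $p$ and $I\subsetneq R$, then $R/I$ is F-pure if and only if $(I^{[p]}:I)\not\subseteq\m^{[p]}$. We also recall that an ideal $I$ generated by a regular sequence $x_1,\dots,x_d$ has analytic spread $d$ and satisfies
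\begin{equation}\label{ci}
(I^{[p]}:I)=\bigl(x_1^p,\dots,x_d^p,\ (x_1\cdots x_d)^{p-1}\bigr).
\end{equation}

\section{Characteristic $p$}

Let $R$ be a regular ring of characteristic $p$ and let $I$ be an ideal. In this section, the set $\Sigma$ in \eqref{def} may be \emph{any} finite set of primes containing $I$. This freedom will shorten the reduction modulo $p$. Let $\ell_P$ be the analytic spread of $IR_P$, and let $h\ge1$ be an integer with $h\ge\ell_P$ for all $P\in\Sigma$. Put
\[
N=h+k,\qquad J=I^{(k+1)},\qquad K=J^n .
\]
Note that $(J^{[q]})^n=K^{[q]}$.

\begin{lem}
There is an integer $c\ge1$ such that, for every $q$ and every $x\in R$,
\[
x\in I^{(\ell_P+k)q+c}R_P\ \text{ for all }P\in\Sigma\quad\Longrightarrow\quad x\in J^{[q]}.
\]
In particular, $I^{(Nq+c)}\subseteq J^{[q]}$.
\end{lem}

\begin{proof}
Fix $P\in\Sigma$ and write $\ell=\ell_P$. The faithfully flat extension $S=R[t]_{PR[t]}$ of $R_P$ has infinite residue field and preserves analytic spread. So $IS$ has a reduction $L=(x_1,\dots,x_\ell)$, say with $I^{j+r}S\subseteq L^j$ for all $j$. A monomial $\prod x_i^{e_i}$ of degree greater than $(\ell+k)q$ has $\sum\lfloor e_i/q\rfloor>k$, so it lies in $(L^{[q]})^{k+1}\subseteq J^{[q]}S$. Contracting to $R_P$ gives
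\[
I^{(\ell+k)q+r+1}R_P\subseteq J^{[q]}R_P .
\]

Take $c$ larger than each of the finitely many numbers $r$, and let $x$ be as in the statement. Then $(J^{[q]}:x)$ lies in no $P\in\Sigma$, so it contains an element $w$ outside all of them. By the definition of $J$ we have $(J:w)=J$. Hence $x\in(J^{[q]}:w^q)=J^{[q]}$ by \eqref{flat}.
\end{proof}

\begin{prop}\
\begin{enumerate}
\item[(a)] If $u\in I^{(Nn+1)}$ and $Q$ is any proper ideal containing $u$, then $(QK:u)\not\subseteq Q$.
\item[(b)] Suppose that $h\ge2$ and that $IR_P$ is generated by a regular sequence for each $P\in\Sigma$. If $u\in I^{(Nn-1)}$, then $(I^{[p]}:I)\subseteq(K:u)^{[p]}$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Fix $q\ge n(Nn+1+c)$ and put $a=\lfloor(q-1)/n\rfloor$. Then
\[
(Nn+1)a\ge(Nn+1)(q/n-1)\ge Nq+c .
\]
The Lemma gives $u^a\in J^{[q]}$, and so $u^{q-1}\in K^{[q]}$. Let $g$ be the last of the elements $1,u,u^2,\dots,u^q$ that is not in $Q^{[q]}$. Then
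\[
gu^q=(gu)\,u^{q-1}\in Q^{[q]}K^{[q]}=(QK)^{[q]} .
\]
By \eqref{flat}, $g\in(QK:u)^{[q]}$. Since $g\notin Q^{[q]}$, we conclude that $(QK:u)\not\subseteq Q$.

\smallskip
(b) Let $f\in(I^{[p]}:I)$ and put $v=fu^p$. For each $P\in\Sigma$ we have $v\in IR_P$, and we claim that
\[
v\in I^{(\ell_P+k)np}R_P .
\]
If $\ell_P<h$, this holds already for $u^p$, because $(\ell_P+k)n\le Nn-1$. If $\ell_P=h$, then $f\in I^pR_P$ by \eqref{ci}, because $h(p-1)\ge p$. In that case $v\in I^{p+(Nn-1)p}R_P=I^{Nnp}R_P$, as claimed.

For every $q$, the Lemma applied with $pq$ in place of $q$ now gives $v^{\lceil q/n\rceil+c}\in J^{[pq]}$. Taking $n$th powers gives $v^{q+n(c+1)}\in K^{[pq]}$. By \eqref{flat},
\[
v^{n(c+1)}\in(K^{[p]}:v)^{[q]}\qquad\text{for all }q .
\]
Suppose $(K^{[p]}:v)$ lies in a maximal ideal $\n$. Krull's intersection theorem then gives $v=0$ in the domain $R_\n$, which contradicts $(0:v)\subseteq\n$. Hence $fu^p=v\in K^{[p]}$, and $f\in(K:u)^{[p]}$ by \eqref{flat}.
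\end{proof}

\begin{proof}[Proof of the Theorem in characteristic $p$]
Take $\Sigma=\Ass(R/I)$. Part (A) is (a) with $Q=\m$.

In (B), the ideal $I$ is radical, so each $IR_P=PR_P$ is generated by a regular sequence. Suppose that $u\in I^{(Nn-1)}$ is not in $K$, and choose a maximal ideal $\m\supseteq(K:u)$. It contains $K$, hence $I$. By (b) we have $(I^{[p]}:I)\subseteq\m^{[p]}$. This contradicts Fedder's criterion for the F-pure ring $(R/I)_\m$.
\end{proof}

\section{Characteristic zero}

\subsection*{Spreading out}
We recall the standard setup. Let $A$ be a smooth algebra over a field $F$ of characteristic zero, with finitely many given ideals and elements. There are a finitely generated subring $D\subseteq F$ and a smooth $D$-algebra $A_D$ such that $A=A_D\otimes_DF$ and all the given data come from $A_D$. For a closed point $s\in\Spec D$, the fibre $A_s=A_D\otimes_D\kappa(s)$ is smooth over a finite field. It is therefore regular of positive characteristic. A subscript $s$ denotes images in $A_s$.

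\begin{enumerate}
\item[(S)] Consider finitely many inclusions between ideals of $A$, or of rings $A[1/w]$, built from the given data by sums, products and colons. After inverting a nonzero element of $D$, these inclusions hold in every closed fibre, and the given proper ideals stay proper.
\end{enumerate}

Indeed, an inclusion that holds over $F$ holds over the fraction field of $D$ by faithful flatness, and so it holds after inverting one element. Sums and products commute with any base change. For $\fb=(b_1,\dots,b_t)$, the ideal $(\fa:\fb)$ is determined by the exact sequence
\[
0\longrightarrow A_D/(\fa:\fb)\xrightarrow{(b_1,\dots,b_t)}(A_D/\fa)^t\longrightarrow C\longrightarrow0 .
\]
By generic freeness we may assume that $C$ is $D$-free, and then the sequence stays exact after any base change. Likewise, a proper ideal $\fa$ stays proper once $A_D/\fa$ is $D$-free. The same arguments apply to $A_D[1/w]$.

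The ring $R$ of the Theorem is a localization of a smooth $F$-algebra $A$. We also write $I$ for the contraction of $I$ to $A$. Dense F-pure type means that the reductions are F-pure over a dense set of closed points, a condition that does not depend on the model. We use only the following consequence of it for $R/I$.

\begin{enumerate}
\item[(F)] Let $Q\subseteq A$ be the contraction of a prime of $R$ containing $I$. For a dense set of closed points $s$, the ring $A_s/I_s$ is F-pure at some prime containing $Q_s$.
\end{enumerate}

This forces $R/I$ to be reduced, since relations $x^2\in I$ and $(I:x)\subseteq Q$ would persist in the fibres by (S).

\begin{proof}[Proof of the Theorem in characteristic zero]
Contract the primes in $\Sigma=\Ass(R/I)$ to $A$, and use them to define symbolic powers in $A$ by \eqref{def}. These are the contractions of the symbolic powers in $R$. Put $N=h+k$ and $J=I^{(k+1)}\subseteq A$. Let $M=Nn+1$ in case (A) and $M=Nn-1$ in case (B).

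Suppose the Theorem fails. Then there are $u\in I^{(M)}$ and a prime $Q$ of $A$, contracted from a maximal ideal of $R$, such that
\begin{equation}\label{bad}
u\in I\subseteq Q\qquad\text{and}\qquad
\begin{cases}
(QJ^n:u)\subseteq Q&\text{in case (A)},\\
(J^n:u)\subseteq Q&\text{in case (B)}.
\end{cases}
\end{equation}

For each $P\in\Sigma$, choose $L_P=(x_1,\dots,x_\ell)\subseteq I$ with $\ell\le h$ such that $L_PA_P$ is a reduction of $IA_P$. This is possible because the residue field is infinite. In case (B) we have $IA_P=PA_P$, and we take the $x_i$ to be a regular system of parameters of $A_P$. There are then $w_P\notin P$ and $r\ge0$ such that, in $A[1/w_P]$,
\begin{equation}\label{local}
\begin{gathered}
u\in I^M,\qquad L_P\subseteq I,\qquad I^{r+1}=L_PI^r,\\
\text{and in case (B)}\quad I=L_P,\quad \bigl((x_1,\dots,x_{i-1}):x_i\bigr)=(x_1,\dots,x_{i-1})\ \text{ for all }i .
\end{gathered}
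\end{equation}
The ideal $\fw$ generated by the $w_P$ lies in no $P\in\Sigma$. By the definition of $J$,
\begin{equation}\label{sat}
I^{k+1}\subseteq J,\qquad (J:\fw)=J .
\end{equation}

By (S), we may assume that \eqref{bad}, \eqref{local} and \eqref{sat} hold in every closed fibre $A_s$, and that $Q_s$ is proper. Form the symbolic powers of $I_s$ with respect to the set
\[
\Sigma'=\Ass(A_s/J_s).
\]
By \eqref{sat}, each $P'\in\Sigma'$ contains $I_s$ and omits some $w_P$. So \eqref{local} holds in $(A_s)_{P'}$. There $I_s$ has analytic spread at most $h$, and in case (B) it is generated by a regular sequence. Moreover,
\[
u_s\in I_s^{(M)}\qquad\text{and}\qquad
I_s^{(k+1)}\subseteq\bigcap_{P'\in\Sigma'}\bigl(J_s(A_s)_{P'}\cap A_s\bigr)=J_s .
\]
We may therefore apply the Proposition to $A_s$, $I_s$ and $\Sigma'$.

In case (A) it gives $(Q_sJ_s^n:u_s)\not\subseteq Q_s$, which contradicts \eqref{bad}. In case (B), with $p$ the characteristic of $\kappa(s)$, it gives
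\[
(I_s^{[p]}:I_s)\subseteq(J_s^n:u_s)^{[p]}\subseteq Q_s^{[p]} .
\]
By Fedder's criterion, $A_s/I_s$ is F-pure at no prime containing $Q_s$. This holds for every closed point $s$, which contradicts (F).
\end{proof}

\begin{rem}
The same proof handles products of different symbolic powers, as considered in \cite{Joh,Mur1}. Let $J_i=I^{(k_i+1)}$, $K=J_1\cdots J_n$, $N_i=h+k_i$ and $T=\sum N_i$. Then $I^{(T+1)}\subseteq\m K$ under the hypotheses of (A), and $I^{(T-1)}\subseteq K$ under those of (B).

In (a), the Lemma gives $u^{\lfloor(q-1)N_i/T\rfloor}\in J_i^{[q]}$ for large $q$. In (b), it gives $v^{\lceil qN_i/T\rceil+c}\in J_i^{[pq]}$; at primes with $\ell_P<h$ this uses $(T-1)N_i/T\ge N_i-1$. Multiplying over $i$ gives $u^{q-1}\in K^{[q]}$ and $v^{q+n(c+1)}\in K^{[pq]}$, as before. In characteristic zero, impose \eqref{sat} for each $J_i$ and take $\Sigma'=\bigcup_i\Ass(A_s/(J_i)_s)$.
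\end{rem}

\begin{thebibliography}{HH07}

\bibitem[ELS]{ELS}
L.~Ein, R.~Lazarsfeld and K.~E.~Smith, \emph{Uniform bounds and symbolic powers on smooth varieties}, Invent. Math. \textbf{144} (2001), 241--252.

\bibitem[Fed]{Fed}
R.~Fedder, \emph{F-purity and rational singularity}, Trans. Amer. Math. Soc. \textbf{278} (1983), 461--480.

\bibitem[GH]{GH}
E.~Grifo and C.~Huneke, \emph{Symbolic powers of ideals defining F-pure and strongly F-regular rings}, Int. Math. Res. Not. (2019); arXiv:1702.06876.

\bibitem[GMS]{GMS}
E.~Grifo, L.~Ma and K.~Schwede, \emph{Symbolic power containments in singular rings in positive characteristic}, arXiv:1911.06307.

\bibitem[HH02]{HH02}
M.~Hochster and C.~Huneke, \emph{Comparison of symbolic and ordinary powers of ideals}, Invent. Math. \textbf{147} (2002), 349--369.

\bibitem[HH07]{HH07}
M.~Hochster and C.~Huneke, \emph{Fine behavior of symbolic powers of ideals}, Illinois J. Math. \textbf{51} (2007), 171--183.

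\bibitem[HV]{HV}
C.~Huneke and A.~Vraciu, \emph{Special tight closure}, Nagoya Math. J. \textbf{170} (2003), 175--183.

\bibitem[Joh]{Joh}
M.~R.~Johnson, \emph{Containing symbolic powers in regular rings}, Comm. Algebra \textbf{42} (2014), 3552--3557.

\bibitem[Kun]{Kunz}
E.~Kunz, \emph{Characterizations of regular local rings of characteristic $p$}, Amer. J. Math. \textbf{91} (1969), 772--784.

\bibitem[Mu1]{Mur1}
T.~Murayama, \emph{Uniform bounds on symbolic powers in regular rings}, arXiv:2111.06049.

\bibitem[Mu2]{Mur2}
T.~Murayama, \emph{Closure-theoretic proofs of uniform bounds on symbolic powers in regular rings}, arXiv:2205.01153.

\bibitem[SH]{SH}
I.~Swanson and C.~Huneke, \emph{Integral Closure of Ideals, Rings, and Modules}, London Math. Soc. Lecture Note Ser. 336, Cambridge Univ. Press, 2006.

\bibitem[TY]{TY}
S.~Takagi and K.~Yoshida, \emph{Generalized test ideals and symbolic powers}, Michigan Math. J. \textbf{57} (2008), 711--724; arXiv:math/0701929. References are to the arXiv version.

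\end{thebibliography}

\end{document}
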